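\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\title{Gaps between unlikely intersections on curves in $Y(1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\begin{abstract}
The Zilber--Pink conjecture predicts that a curve in $Y(1)^n$ lying in no proper special subvariety has finitely many unlikely points. For every such curve over $\Qb$ we prove that the complexities up to $H$ of these points lie in $O(\log^*H)$ intervals of the form $[T,T^3]$.
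\end{abstract}
\maketitle

\section{Introduction}
This article is about points of a curve at which two modular equations hold at once. A typical case is a curve with four rational functions $x_1,\dots,x_4$ and the system
\begin{align*}
\Phi_N(x_1,x_2)=\Phi_M(x_3,x_4)=0,
\end{align*}
where $\Phi_N$ is the modular polynomial. As $N$ and $M$ vary, each equation alone has infinitely many solutions. Together they should have only finitely many, unless there is an identity between the functions.

In general let $P=(x_1,\dots,x_n)$ be a point of $Y(1)^n=\mathbb{A}^n$. For each pair of indices $a\neq b$ we have the \emph{isogeny condition} that $\Phi_N(x_a,x_b)=0$ for some $N$, and its level is the least such $N$. For each index $a$ we have the \emph{CM condition} that $x_a$ is a singular modulus, and its level is the absolute value of the discriminant. We call $P$ \emph{unlikely} if it satisfies two different conditions, that is, if it lies in a special subvariety of codimension 2. Its \emph{complexity} $\Delta(P)$ is the least $\Delta$ such that it satisfies two different conditions of level at most $\Delta$.

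Throughout, $C\subset Y(1)^n$ is an irreducible curve over $\Qb$ that is not contained in a proper special subvariety. For such curves the Zilber--Pink conjecture reads as follows.

\begin{conjecture}
The complexity of the unlikely points of $C$ is bounded. Equivalently, there are only finitely many of them.
\end{conjecture}

Habegger and Pila \cite{HP1} proved this for asymmetric curves, which roughly means that the coordinates have different degrees. They followed the strategy of Pila and Zannier \cite{PZ}, in which the counting theorem of Pila and Wilkie \cite{PW} is played against a lower bound for Galois orbits. Daw and Orr \cite{DO} obtained such a lower bound for curves passing through $(\infty,\dots,\infty)$ by developing Andr\'e's $G$-function method \cite{An}. Further cases, again under special hypotheses, are due to Papas \cite{Pa} and to Daw, Orr and Papas \cite{DOP}.

For an arbitrary curve the counting argument bounds the number of unlikely points of complexity at most $H$ by $O_\epsilon(H^\epsilon)$. This does not exclude any range of complexities. We exclude nearly all ranges, with no hypothesis on $C$. Write $\log^*H$ for the number of times the logarithm has to be applied to $H$ to reach a number that is at most 1.

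\begin{thm}\label{main}
There is a constant $\kappa=\kappa(C)$ such that, for every $H\geq 3$, the complexities of unlikely points of $C$ that lie in $[(\log H)^3,H]$ are covered by at most $\kappa$ intervals of the form $[T,T^3]$. Consequently the complexities up to $H$ are covered by $O(\log^*H)$ such intervals.
\end{thm}

So if the conjecture fails, it does so only along a sequence of scales that grows like a tower of exponentials. When the coordinates have separate poles we can often count the points as well.

\begin{thm}\label{count}
Suppose that each non-constant coordinate of $C$ has a pole at which the other coordinates take finite values. Suppose also that there is no prime at which one of these values is non-integral while two others have supersingular reduction. Then the unlikely points of $C$ of complexity at most $H$ lie in $O(\log^*H)$ Galois orbits.
\end{thm}

The second hypothesis holds, for instance, if the values are algebraic integers. We do not prove the conjecture itself. Corollary \ref{criterion} reduces it to a subexponential lower bound for finitely many linear forms with fixed complex or $p$-adic coefficients.

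The proof does not give a lower bound for all Galois orbits. We show instead that a point with a small Galois orbit has a conjugate that is exponentially close to a pole of a coordinate, at one of finitely many places. This step uses an auxiliary function in the manner of \cite{An}, together with the relation coming from Tate uniformization that was exploited in \cite{DO}. Near the pole, the two modular equations make the local parameter a zero of an integer combination of finitely many fixed power series. Linear algebra then shows that very small zeros of such combinations have few possible sizes. That very close approximations by modular correspondences are rare enough to be avoided is an idea we take from Charles \cite{Ch} and from Shankar and Tang \cite{ST}, who used it to study reductions of abelian surfaces.

Section \ref{periods} contains the analysis near a pole. In section \ref{unlikely} we combine it with point counting and height estimates to prove the two theorems and two corollaries.

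\section{Period ratios and small zeros}\label{periods}
Let $X$ be the smooth projective model of $C$. We regard the coordinates $x_i$ as functions on $X$ and ignore the finitely many singular points of $C$. Let $k$ be a number field over which $X$, the $x_i$ and their poles are defined. For a place $v$ of $k$ let $\Omega_v$ be the completion of an algebraic closure of $k_v$. All absolute values extend the usual ones on $\Q$. Implied constants depend on $C$ and on choices made once and for all.

Let $L$ be a differential field whose field of constants $\Omega\supset k$ is algebraically closed, and suppose that $L$ contains $\Omega(X)$. A non-constant $z\in L$ is a \emph{period ratio} for a non-constant coordinate $x_i$ if, as a function of $x_i$, it satisfies the Schwarzian equation that $\tau$ satisfies as a function of $j(\tau)$. There are three standard examples: a branch of $j^{-1}(x_i)$; the logarithm of the Tate parameter $q(x_i)$, where
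\begin{align*}
q(x)=x^{-1}+744x^{-2}+\cdots\in\Z[[x^{-1}]];
\end{align*}
and the slope of the Hodge line in a horizontal basis of the de Rham cohomology of a family of elliptic curves with $j$-invariant $x_i$.

\begin{lemma}\label{ax}
Choose a period ratio $z_i$ for each $x_i$ in a set of non-constant coordinates. Then the elements $z_i$ and $dx_i/dz_i$ are algebraically independent over $\Omega(X)$.
\end{lemma}
\begin{proof}
Suppose there are $r$ coordinates in the set. No $\Phi_N$ vanishes identically on two of them. So by the Ax--Schanuel theorem \cite[Theorem 1.3]{PT} the $4r$ elements $z_i$, $x_i$, $dx_i/dz_i$, $d^2x_i/dz_i^2$ generate a field of transcendence degree at least $3r+1$ over $\Omega$. The $x_i$ together contribute only 1.
\end{proof}

The next lemma is a variant of an estimate in \cite{HP1}.

\begin{lemma}\label{matrix}
Let $\tau,\tau'$ have real parts of absolute value at most $B$ and imaginary parts at least $1/B$. If $\tau'=\gamma\tau$ for an integer matrix $\gamma$ of determinant $N>0$, then the entries of $\gamma$ are $O_B(N^2)$.
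\end{lemma}
\begin{proof}
If $\gamma_{21}=0$, then $\gamma_{11}\gamma_{22}=N$ and $\gamma_{12}=\gamma_{22}\Re\tau'-\gamma_{11}\Re\tau$. Otherwise the identity $|\gamma_{21}\tau+\gamma_{22}|^2=N\Im\tau/\Im\tau'$ gives $\gamma_{21}^2\,\Im\tau\,\Im\tau'\leq N$. Hence $\gamma_{21}$ and $\Im\tau$ are $O_B(N)$, and by the same identity so is $\gamma_{22}$. Applying this to the adjugate matrix bounds $\gamma_{11}$. Finally $\gamma_{12}=(\gamma_{11}\gamma_{22}-N)/\gamma_{21}$.
\end{proof}

Now fix a pole $s$ of $x_1$, and a function $y\in k(X)$ whose only pole is $s$. Let $m$ be six times the order of this pole, and introduce a variable $\xi$ with $\xi^{-m}=y$. After enlarging $k$, we may assume that it contains the $m$-th roots of unity and that the completion of $k(X)$ at $s$ is $k((\xi^6))$. Thus each $x_i$ is a Laurent series $x_i(\xi)$. Let $e_i\geq 0$ be the order of its pole in $\xi$, and write $x(\xi)=(x_1(\xi),\dots,x_n(\xi))$. These series are algebraic, so they converge in a punctured neighbourhood of $0$ at every place.

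\begin{lemma}\label{expansion}
There are a finite set $S$ of places of $k$, containing the archimedean ones, and numbers $R_v\geq 1$, equal to $1$ for $v\notin S$, with the following properties. Each non-zero $x_i(\xi)$ lies in $\OO_S((\xi))$ and has an $S$-unit as leading coefficient. If $P\in X(\Omega_v)$ and $R_v<|y(P)|_v<\infty$, then the coordinates of $P$ are $x(\xi)$ for some $\xi\in\Omega_v$ with $\xi^{-m}=y(P)$.
\end{lemma}
\begin{proof}
Choose a generator $g$ of $k(X)$ over $k(y)$ that is integral over $k[y]$, and write $x_i=A_i(y,g)/B(y)$ with polynomials $A_i$ and a monic $B$. By Eisenstein's theorem we can choose $S$ so that the first assertion holds and so that $B$ and the series $g(\xi)$ have coefficients in $\OO_S$.

The roots of the minimal polynomial of $g$ over $k(y)$ are among the series $g(\zeta\xi)$ with $\zeta^m=1$. Choose $R_v$ so that all our series converge and $B(y)\neq0$ when $|y|_v>R_v$. Outside $S$ we may take $R_v=1$. Specializing the factorization of the minimal polynomial gives $g(P)=g(\xi)$ for a suitable root $\xi$, and then $x_i(P)=x_i(\xi)$.
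\end{proof}

Two different isogeny conditions can be numbered so that they concern the pairs $\{1,2\}$ and $\{a,b\}$, where $(a,b)$ is $(2,3)$ or $(3,4)$. Put $I=\{1,2,a,b\}$. For $c\in\Z^r$ we write $|c|$ for the maximum norm.

\begin{prop}\label{linear}
Suppose that $x_i$ is non-constant for $i\in I$, and let $v$ be a place of $k$. There are convergent series $f_1,\dots,f_r\in\Omega_v[[\xi]]$, linearly independent over $\Omega_v$, with the following property. Let $\xi\in\Omega_v$ be algebraic, non-zero and sufficiently small, and suppose that $x(\xi)$ satisfies both isogeny conditions with levels at most $\Delta$. Then
\begin{align*}
c_1f_1(\xi)+\dots+c_rf_r(\xi)=0
\end{align*}
for some non-zero $c\in\Z^r$ with $|c|\ll\Delta^8$.
\end{prop}
\begin{proof}
\emph{The archimedean case.} Put $t=(\log\xi)/(2\pi\sqrt{-1})$ with $|\Re t|\leq\frac12$. For $i\in I$ we can write $x_i(\xi)=j(\tau_i)$ with $\tau_i=e_it+\varphi_i(\xi)$ and $\varphi_i$ holomorphic at $0$. If $e_i>0$ this follows from the $q$-expansion. If $e_i=0$ it holds because $x_i(\xi)-x_i(s)$ vanishes to an order divisible by 6. The functions
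\begin{align*}
\psi_i=e_1\tau_i-e_i\tau_1,\qquad i\in I\setminus\{1\},
\end{align*}
are holomorphic at $0$, and they are algebraically independent by Lemma \ref{ax}.

For an integer matrix $\gamma$ put
\begin{align*}
Q_\gamma(T,T')=(\gamma_{21}T+\gamma_{22})T'-(\gamma_{11}T+\gamma_{12}).
\end{align*}
By Lemma \ref{matrix} our conditions give $Q_\gamma(\tau_1,\tau_2)=Q_{\gamma'}(\tau_a,\tau_b)=0$ for non-singular $\gamma,\gamma'$ with entries $O(\Delta^2)$. These two polynomials are irreducible and involve different pairs of variables, so they are coprime. Multiply them by $e_1^2$ and rewrite them in the variables $\tau_1$ and $\psi_i$. If one of them is now free of $\tau_1$, call it $R$. Otherwise let $R$ be their resultant with respect to $\tau_1$. Then $R$ is a non-zero integer polynomial of degree at most 4, with coefficients $O(\Delta^8)$, that vanishes at $(\psi_i(\xi))_i$. For the $f$'s we take the monomials of degree at most 4 in the $\psi_i$.

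Now let $v$ be finite. For small $\xi$ we have $|x_i(\xi)|_v>1$ if and only if $|x_i(s)|_v>1$, where we allow $x_i(s)=\infty$. Integrality of the $j$-invariant is preserved by isogenies. So either there are no small $\xi$ as in the statement, or $|x_2(s)|_v>1$ and we are in one of the following two cases.

\emph{The multiplicative case: $|x_i(s)|_v>1$ for all $i\in I$.} Put $q_i=q(x_i(\xi))$ and fix a branch of the $p$-adic logarithm on $\Omega_v^\times$. Then $\ell_i=\log q_i=e_i\log\xi+\varphi_i(\xi)$ with $\varphi_i$ analytic at $0$. As before, the functions $\psi_i=e_1\ell_i-e_i\ell_1$ are analytic and algebraically independent. Up to sign, an isogeny of degree $N$ between Tate curves with parameters $q,q'$ is induced by $z\mapsto z^\mu$, where
\begin{align}\label{tate}
q^{\mu}=(q')^{\mu'},\qquad \mu\mu'=N
\end{align}
for positive integers $\mu,\mu'$ \cite{Ta}. So two independent linear forms in the $\ell_i$, with integer coefficients of size at most $\Delta$, vanish at $\xi$. Rewriting them in $\ell_1$ and the $\psi_i$ and eliminating $\ell_1$ leaves a non-zero linear form in the $\psi_i$ with coefficients $O(\Delta^2)$.

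\emph{The case of good reduction: $x_a(s)$ and $x_b(s)$ are integral.} For $i=a,b$ the functions $x_i^{1/3}$ and $(x_i-1728)^{1/2}$ have branches analytic in $\xi$ at $0$. Taking them as the invariants $c_4,c_6$ gives a family $E_i(\xi)$ with $j$-invariant $x_i(\xi)$. After a fixed change of coordinates over a finite extension of $k_v$, the curve $E_i(0)$ has good reduction $\overline E_i$, and $E_i(\xi)$ has the same reduction for small $\xi$.

By Berthelot and Ogus \cite[\S2]{BO}, the de Rham cohomology of $E_i(\xi)$ is identified with the crystalline cohomology of $\overline E_i$ after extending scalars. The identification is functorial, and for varying $\xi$ it is horizontal for the Gauss--Manin connection. Choose symplectic bases over $\Omega_v$ in which the Hodge lines are spanned by $(z_i(\xi),1)$ with $z_i$ analytic at $0$. Then $z_a,z_b$ are period ratios.

Let $\Lambda$ be the lattice of homomorphisms $\overline E_b\to\overline E_a$ over $\overline{\mathbb F}_p$. Pull-back on cohomology is an additive map $\lambda\mapsto\gamma(\lambda)\in M_2(\Omega_v)$ with $\det\gamma(\lambda)=\deg\lambda$. The degree is a non-degenerate quadratic form, so $\Lambda\otimes\Omega_v\to M_2(\Omega_v)$ is injective. By Lemma \ref{ax} the series $Q_{\gamma(\lambda)}(z_a,z_b)$, with $\lambda$ running through a basis of $\Lambda$, are therefore linearly independent. We take these as the $f$'s.

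An isogeny $E_b(\xi)\to E_a(\xi)$ of degree at most $\Delta$ reduces to a non-zero $\lambda$ of the same degree, so the coordinates of $\lambda$ are $O(\Delta^{1/2})$. The isogeny respects the Hodge lines, which means that $Q_{\gamma(\lambda)}(z_a(\xi),z_b(\xi))=0$.
\end{proof}

The following lemma produces the gaps. It needs no arithmetic information about the coefficients of the series.

\begin{lemma}\label{gap}
Let $f_1,\dots,f_r\in\Omega_v[[\xi]]$ be convergent and linearly independent. For non-zero $c\in\Z^r$ write $f_c=\sum_i c_if_i=\sum_{l\geq0}\alpha_l(c)\xi^l$. There are $M\geq 1$ and $\rho>0$ with the following properties.
\begin{enumerate}
\item[(i)] Each $f_c$ has $O(1)$ zeros with $0<|\xi|_v\leq\rho$. For each of them there are $l<l'\leq M$ with $\alpha_l(c)\alpha_{l'}(c)\neq0$ and
\begin{align}\label{newton}
(l'-l)\log|\xi|_v=\log|\alpha_l(c)|_v-\log|\alpha_{l'}(c)|_v+O(1).
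\end{align}
\item[(ii)] For each $B\geq2$ there is a set of $O(1)$ real numbers such that, for every zero as in {\rm(i)} with $|c|\leq B$, the number $-\log|\xi|_v$ is within $O(\log B)$ of this set.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\|c\|=\max_i|c_i|_v$. By linear independence there is an $M$ such that the linear forms $\alpha_0,\dots,\alpha_M$ have no non-trivial common zero in $\Omega_v^r$. Thus
\begin{align*}
\max_{l\leq M}|\alpha_l(c)|_v\gg\|c\|,\qquad |\alpha_l(c)|_v\leq A^{l+1}\|c\|\quad(l\geq0)
\end{align*}
for a constant $A$. By Cauchy's inequality, the maximum of $|f_c|_v$ on any fixed small disc is comparable to $\|c\|$. Jensen's formula then bounds the number of zeros.

If $\rho$ is small enough and $|\xi|_v\leq\rho$, the terms of $f_c(\xi)$ with $l>M$ add up to at most half of the largest term with $l\leq M$. At a zero, some other term with $l\leq M$ is therefore at least $1/(2M)$ times the largest. This gives (\ref{newton}).

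For (ii) fix one of the forms $\alpha=\alpha_l$. List the non-zero integer vectors with $|c|\leq B$ in increasing order of $|\alpha(c)|_v$. Let $c^{(1)},\dots,c^{(r)}$ be those that are not in the $\Q$-span of their predecessors. Given $c$ in the list, let $c^{(i)}$ be the last of these that does not come after $c$. Then $c$ is a linear combination of $c^{(1)},\dots,c^{(i)}$. By Cramer's rule the coefficients are quotients of integers of size at most $r!B^r$, so their $v$-adic absolute values are at most $r!B^r$. Hence
\begin{align*}
|\alpha(c^{(i)})|_v\leq|\alpha(c)|_v\ll B^r|\alpha(c^{(i)})|_v.
\end{align*}
So whenever $\alpha(c)\neq0$, the number $\log|\alpha(c)|_v$ is within $O(\log B)$ of one of at most $r$ numbers. Now apply (\ref{newton}).
\end{proof}

\section{Unlikely points}\label{unlikely}
We write $h$ for the absolute logarithmic Weil height. For $P\in C(\Qb)$ put $d(P)=[\Q(P):\Q]$ and $h(P)=1+\max_ih(x_i(P))$. For each non-constant function $f$ on $X$, the quantities $h(P)$ and $1+h(f(P))$ are comparable.

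Points with large Galois orbits are dealt with by the argument of Habegger and Pila \cite{HP1,HP2}. We include it because we apply it to a subset of the unlikely points.

\begin{prop}\label{large}
For each $\delta>0$, only finitely many unlikely points of $C$ satisfy $d(P)\geq\Delta(P)^\delta$.
\end{prop}
\begin{proof}
We may fix the indices occurring in the two conditions that define $\Delta=\Delta(P)$. Let $\mathcal F$ be the standard fundamental domain. An isogeny condition has the form $\tau_{i'}=\gamma\tau_i$, and a CM condition has the form $\tau_i=\gamma\tau_i$ with $\gamma$ non-scalar. Let $Z$ be the set of $(\gamma,\gamma',\tau)\in GL_2^+(\R)^2\times\mathcal F^n$ for which $j(\tau)\in C$ and the two relations hold. It is definable in $\R_{an,\exp}$ by \cite{PS}.

Every conjugate of $P$ over $k$ gives a point of $Z$ with integer matrices whose entries are $O(\Delta^2)$. For isogeny conditions this is Lemma \ref{matrix}. For CM conditions it follows from the bounds for the coefficients of a reduced quadratic form. These points have $\gg\Delta^\delta$ different $\tau$-coordinates.

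We apply the semi-rational counting theorem \cite[Corollary 7.2]{HP2}. It says that, once $\Delta$ is large enough, there is a real analytic path in $Z$ along which $(\gamma,\gamma')$ is semi-algebraic and $\tau$ is not constant.

Let $r$ be the number of non-constant coordinates of $C$. No constant coordinate is a singular modulus, and no two constant coordinates are isogenous. So the two relations express two of the $r$ corresponding $\tau_i$ algebraically in terms of the others and the entries of $\gamma,\gamma'$. Along the path, these $r$ functions then generate a field of transcendence degree at most $r-1$ over $\C$. A polynomial relation between them persists on a germ of the complex curve $j^{-1}(C)$, which contradicts Lemma \ref{ax}.

Hence $\Delta$ is bounded. Each condition of a given level holds at only finitely many points of $C$.
\end{proof}

For the remaining points we need an invariant of an isogeny $\phi:E_1\to E_2$ over $\Qb$. Choose non-zero invariant differentials with $\phi^*\omega_2=\omega_1$ and put
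\begin{align*}
u(\phi)=\disc(E_2,\omega_2)/\disc(E_1,\omega_1).
\end{align*}
This is independent of the choice, since $\disc(E,\beta\omega)=\beta^{-12}\disc(E,\omega)$.

\begin{lemma}\label{unit}
If $\phi$ has degree $N$, then $h(u(\phi))\leq h(j(E_1))+6\log N+O(1)$.
\end{lemma}
\begin{proof}
Work over a number field over which $\phi$ is defined and both curves are semistable. At a finite place $w$, a N\'eron differential of $E_2$ pulls back to an integral multiple of one of $E_1$. The minimal discriminant of $E_i$ has absolute value $1/\max(1,|j(E_i)|_w)$. So $|u(\phi)|_w\leq\max(1,|j(E_1)|_w)$.

At an archimedean place put $\|E\|=|\disc(E,\omega)|\,(\int_E|\omega\wedge\overline\omega|)^6$. Then $|u(\phi)|=N^6\|E_2\|/\|E_1\|$. The $q$-expansions on $\mathcal F$ give $\max(1,|j(E)|)^{-1}\ll\|E\|\ll1$. We conclude by summing over all places.
\end{proof}

\begin{prop}\label{close}
Suppose that $x_1,x_2$ are non-constant. Let $s$ be a pole of $x_1$, and let $y$ and $S$ be as in Lemma \ref{expansion}. There is a constant $A$ with the following property. If $P\in C(\Qb)$ satisfies $\Phi_N(x_1(P),x_2(P))=0$ and $h(y(P))\geq A\log 2N$, then
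\begin{align*}
\log|y(P)|_w\geq\frac{h(y(P))}{2|S|}
\end{align*}
for some place $w$ of $k(P)$ above $S$.
\end{prop}
\begin{proof}
Let $\phi$ be an isogeny of degree $N$ from a curve with $j$-invariant $x_1(P)$ to one with $j$-invariant $x_2(P)$. Let $K$ be a number field containing $k(P)$, $u(\phi)$ and the $m$ solutions $\xi_0$ of $\xi_0^{-m}=y(P)$. For a place $w$ of $K$ put $n_w=[K_w:\Q_w]/[K:\Q]$. Let $V$ be the set of $w$ not above $S$ with $|y(P)|_w>1$. The $n_w$ above a given place of $k$ add up to at most 1, so it is enough to prove
\begin{align}\label{half}
\sum_{w\in V}n_w\log|y(P)|_w\leq\tfrac12h(y(P)).
\end{align}

By Lemma \ref{expansion}, $V$ is a union of $m$ sets $V(\xi_0)$ such that $P=x(\xi_0)$ at every place of $V(\xi_0)$. At such a place $\max(1,|x_i(P)|_w)=|\xi_0|_w^{-e_i}$. If $e_2=0$, then $x_2(P)$ would be integral at $w$ while $x_1(P)$ is not, so $V$ is empty. Assume from now on that $e_2>0$.

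Let $\mathcal D(q)=q\prod_{l\geq1}(1-q^l)^{24}$ be the discriminant of the Tate curve with the differential $dz/z$, and put
\begin{align*}
G(\xi)=\xi^{e_1-e_2}\,\frac{\mathcal D(q(x_2(\xi)))}{\mathcal D(q(x_1(\xi)))}\in\OO_S[[\xi]].
\end{align*}
The function $(dj/d\tau)^6$ is a constant multiple of $j^4(j-1728)^3\mathcal D$. So $G$ is transcendental over $k(\xi)$ by Lemma \ref{ax}.

At $w\in V(\xi_0)$ the isogeny is given by (\ref{tate}). Comparing absolute values gives $\mu e_1=\mu'e_2$, and so $\mu^2=Ne_2/e_1$. Since $dz/z$ pulls back to $\pm\mu\,dz/z$, we have $u(\phi)=\mu^{12}\mathcal D(q_2)/\mathcal D(q_1)$. Thus the algebraic number
\begin{align*}
\eta=\xi_0^{e_1-e_2}\left(\frac{e_1}{Ne_2}\right)^{6}u(\phi)
\end{align*}
equals $G(\xi_0)$ at \emph{every} place of $V(\xi_0)$. By Lemma \ref{unit} we have $h(\xi_0)+h(\eta)\leq A_1(h(y(P))+\log2N)$ for a constant $A_1$.

Let $D$ be a positive integer. By linear algebra there is a non-zero polynomial $F$ in two variables over $\OO_S$, of degree at most $D$ in each, such that $F(\xi,G(\xi))$ vanishes to order at least $D^2$. As $G$ is transcendental,
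\begin{align*}
F(\xi,G(\xi))=b_0\xi^\nu+\cdots\in\OO_S[[\xi]],\qquad b_0\neq0,\quad\nu\geq D^2.
\end{align*}
Put $\beta=F(\xi_0,\eta)$ and $\Sigma=-\sum_{w\in V(\xi_0)}n_w\log|\xi_0|_w$. If $\beta=0$, then $|b_0|_w\leq|\xi_0|_w$ on $V(\xi_0)$, so $\Sigma\leq h(b_0)$. If $\beta\neq0$, then $|\beta|_w\leq|\xi_0|_w^\nu$ on $V(\xi_0)$, and the product formula gives
\begin{align*}
D^2\,\Sigma\leq h(\beta)\leq D\,(h(\xi_0)+h(\eta))+O_D(1).
\end{align*}
Summing over $\xi_0$, the left side of (\ref{half}) is at most $m^2A_1(h(y(P))+\log2N)/D+O_D(1)$. We first fix $D\geq4m^2A_1$ and then take $A$ large.
\end{proof}

\begin{prop}\label{summary}
For all but finitely many unlikely points $P$ of $C$, the two conditions defining $\Delta=\Delta(P)$ are isogeny conditions between non-constant coordinates. Number them as in Proposition \ref{linear}. Then, again with finitely many exceptions, for each pole $s$ of $x_1$ there are $v\in S$ and an algebraic $\xi\in\Omega_v$ such that $x(\xi)$ is a conjugate of $P$ over $k$ and
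\begin{align}\label{size}
\Delta^{0.45}\leq-\log|\xi|_v\leq\Delta^{1.1}.
\end{align}
\end{prop}
\begin{proof}
By Proposition \ref{large} we may assume that $d=d(P)<\Delta^{0.01}$ and that $\Delta$ is large. We use the Masser--W\"ustholz isogeny estimate in the form given by Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR}. It shows that the level $N$ of any isogeny condition satisfied by $P$ obeys
\begin{align*}
N\ll d^2\,(h(P)+\log d)^2.
\end{align*}
By Siegel's class number bound, the level of a CM condition is $O(d^3)$. So $\Delta$ is the level of an isogeny condition, and
\begin{align}\label{lower}
h(P)\gg\Delta^{0.49}.
\end{align}

A CM condition can only hold for a non-constant coordinate. A singular modulus whose discriminant has size at most $\Delta$ has height $O_\epsilon(\Delta^\epsilon)$ \cite[\S4]{HP1}. So (\ref{lower}) rules out CM conditions of level at most $\Delta$. Suppose next that one of the two isogeny conditions involves a constant coordinate. Its other coordinate is then non-constant, and has height $O(\log\Delta)$ at $P$, because an isogeny of degree $N$ changes the Faltings height by at most $\frac12\log N$. This also contradicts (\ref{lower}), and the first assertion follows.

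Let $N\leq\Delta$ be the level for the pair $\{1,2\}$. The degree and logarithmic height of $\Phi_N$ are $O_\epsilon(N^{1+\epsilon})$ \cite{Co}. Take its resultant, with respect to $x_2$, with the irreducible polynomial relating $x_1$ and $x_2$ on $C$. This resultant is non-zero, has logarithmic height $O_\epsilon(N^{1+\epsilon})$ and vanishes at $x_1(P)$. So $h(P)\ll\Delta^{1.01}$.

By (\ref{lower}) we can apply Proposition \ref{close} and then Lemma \ref{expansion}. They give $v$ and $\xi$ with $-\log|\xi|_v\gg h(P)\gg\Delta^{0.49}$. Liouville's inequality gives $-\log|\xi|_v\ll d\,h(P)\ll\Delta^{1.02}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $H$ is large. Then Proposition \ref{summary} applies to every unlikely point with $(\log H)^3\leq\Delta\leq H$. There are boundedly many choices for the indices, for $s$ and for $v$, and we fix them.

Put $U=-\log|\xi|_v$. By Proposition \ref{linear} and Lemma \ref{gap}(ii), there is a set of $O(1)$ real numbers, independent of the point, that contains a $U_0$ with $|U-U_0|\ll\log H$. By (\ref{size}) we have $U\geq(\log H)^{1.35}$. So $U_0$ is large and $U_0/2\leq U\leq2U_0$. Using (\ref{size}) again,
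\begin{align*}
(U_0/2)^{1/1.1}\leq\Delta\leq(2U_0)^{1/0.45}.
\end{align*}
Since $1.1/0.45<3$, this range is contained in an interval $[T,T^3]$.

For the last assertion, note that $O(\log^*H)$ iterations of $H\mapsto(\log H)^3$ lead to a bounded number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
It suffices to show that, for large $H$, the unlikely points with $(\log H)^{10}\leq\Delta\leq H$ lie in $O(1)$ Galois orbits. Apply Proposition \ref{summary} with the pole $s$ of $x_1$ provided by the hypothesis, and fix the indices and $v$. Then $|\xi|_v\leq\varepsilon=\exp(-(\log H)^{4.5})$.

Since $e_a=e_b=0$, the proof of Proposition \ref{linear} shows that the condition on $\{a,b\}$ alone gives an equation $f_c(\xi)=0$, with fixed linearly independent series and $|c|\ll H^2$. In the three cases considered there, $f_c$ is $Q_\gamma(\tau_a,\tau_b)$, or $\mu\ell_a-\mu'\ell_b$, or $Q_{\gamma(\lambda)}(z_a,z_b)$. We claim that all the vectors $c$ that occur are proportional. By Lemma \ref{gap}(i) this leaves $O(1)$ values of $\xi$, as required.

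Suppose first that $c$ is confined to a fixed lattice of rank 2. In a basis of this lattice the equation reads $(c_2:-c_1)=(f_1(\xi):f_2(\xi))$. The right side is within $O(\varepsilon)$ of a fixed point of $\mathbb P^1(\Omega_v)$. Distinct rational points whose coordinates are $O(H^2)$ have distance $\gg H^{-4}$, so the claim holds.

This settles the multiplicative case. In the case of good reduction $x_2(s)$ is not integral at $v$. By hypothesis the isogenous curves $\overline E_a,\overline E_b$ are then ordinary, so $\Lambda$ has rank 2.

Let $v$ be archimedean, and put $\sigma=\tau_a(0)$ and $\sigma'=\tau_b(0)$. Then $|Q_\gamma(\sigma,\sigma')|\ll H^2\varepsilon$. If $\sigma$ and $\sigma'$ are both quadratic, Liouville's inequality gives $Q_\gamma(\sigma,\sigma')=0$. This imposes two independent real linear conditions on $\gamma$, so we are again in a fixed lattice of rank at most 2.

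Otherwise we may assume by symmetry that $\sigma$ is not quadratic. If two non-proportional matrices occur, we eliminate $\sigma'$ between them. We obtain a non-zero integer polynomial of degree at most 2, with coefficients $O(H^4)$, whose value at $\sigma$ is $O(H^4\varepsilon)$. It has a root $\theta$ with $|\sigma-\theta|\ll H^2\varepsilon^{1/2}$. But $\sigma$ is a ratio of periods of an elliptic curve over $\Qb$ without complex multiplication, so Masser's transcendence measure \cite[Theorem I]{Ma} gives $\log|\sigma-\theta|\geq-O((\log H)^4)$. This is a contradiction for large $H$.
\end{proof}

Theorem \ref{main} gives long ranges in which there are no unlikely points at all.

\begin{corollary}
For every $A\geq1$ there are arbitrarily large $T$ such that no unlikely point of $C$ has complexity between $T$ and $\exp((\log T)^A)$.
\end{corollary}
\begin{proof}
We may take $\kappa$ to be an integer. Put $g(T)=\exp((\log T)^A)$, $T_0=(\log H)^3$ and $T_{i+1}=g(T_i)^4$. Then $\log\log T_{\kappa+1}\ll_A\log\log\log H$, so $T_{\kappa+1}\leq H$ for large $H$. An interval $[T,T^3]$ meets at most one of the $\kappa+1$ intervals $[T_i,g(T_i)]$ with $0\leq i\leq\kappa$. By Theorem \ref{main} one of them contains no complexity.
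\end{proof}

Finally we record what is missing for the full conjecture. Let $\mathcal A(C)$ be the finite set of linear forms $\alpha_0,\dots,\alpha_M$ that Lemma \ref{gap} attaches to the series of Proposition \ref{linear}, taken over all choices of the indices, of the pole $s$ and of $v\in S$.

\begin{corollary}\label{criterion}
Suppose that each $\alpha\in\mathcal A(C)$ satisfies $|\alpha(c)|_v\gg\exp(-|c|^{1/20})$ for all integer vectors $c$ with $\alpha(c)\neq0$. Then $C$ has only finitely many unlikely points.
\end{corollary}
\begin{proof}
Take $\xi$ as in Proposition \ref{summary}. By (\ref{newton}) and the bound $|c|\ll\Delta^8$ we get $-\log|\xi|_v\ll\Delta^{0.4}$. For large $\Delta$ this contradicts (\ref{size}).
\end{proof}

\begin{thebibliography}{DOP25}
\bibitem[And89]{An} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.
\bibitem[BO83]{BO} P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. \textbf{72} (1983).
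\bibitem[Cha18]{Ch} F.~Charles, \emph{Exceptional isogenies between reductions of pairs of elliptic curves}, Duke Math. J. \textbf{167} (2018).
\bibitem[Coh84]{Co} P.~Cohen, \emph{On the coefficients of the transformation polynomials for the elliptic modular function}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984).
\bibitem[DO25]{DO} C.~Daw and M.~Orr, \emph{Zilber--Pink in a product of modular curves assuming multiplicative degeneration}, Duke Math. J. \textbf{174} (2025).
\bibitem[DOP25]{DOP} C.~Daw, M.~Orr and G.~Papas, \emph{Some new cases of Zilber--Pink in $Y(1)^3$}, preprint, 2025.
\bibitem[GR14]{GR} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014).
\bibitem[HP12]{HP1} P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. \textbf{148} (2012).
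\bibitem[HP16]{HP2} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).
\bibitem[Mas75]{Ma} D.~Masser, \emph{Elliptic functions and transcendence}, Lecture Notes in Mathematics 437, Springer, 1975.
\bibitem[Pap24]{Pa} G.~Papas, \emph{Zilber--Pink in $Y(1)^n$: beyond multiplicative degeneration}, preprint, 2024.
\bibitem[PS04]{PS} Y.~Peterzil and S.~Starchenko, \emph{Uniform definability of the Weierstrass $\wp$ functions and generalized tori of dimension one}, Selecta Math. \textbf{10} (2004).
\bibitem[PT16]{PT} J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. \textbf{165} (2016).
\bibitem[PW06]{PW} J.~Pila and A.~J.~Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006).
\bibitem[PZ08]{PZ} J.~Pila and U.~Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008).
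\bibitem[ST20]{ST} A.~N.~Shankar and Y.~Tang, \emph{Exceptional splitting of reductions of abelian surfaces}, Duke Math. J. \textbf{169} (2020).
\bibitem[Tat95]{Ta} J.~Tate, \emph{A review of non-Archimedean elliptic functions}, in: Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995.
\end{thebibliography}
\end{document}
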